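\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\extD{\operatorname{ext}_D}
\def\supp{\operatorname{supp}}

\title{A Local Motion Lemma for Distinguishing Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $\Gamma$ act on a set $X$. A coloring of $X$ is \emph{distinguishing} if no nonidentity element of $\Gamma$ preserves it. Suppose that an adversary colors all of $X$ except for a set $W$ of blanks. When can the blanks be filled in so that the result is distinguishing? The \emph{distinguishing extension number} of Ferrara, Gethner, Hartke, Stolee and Wenger measures how many blanks are needed. It is known to be finite for the line and the circle, and infinite for the sphere.

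We show that the Motion Lemma of Russell and Sundaram holds locally for every amenable group, and so for every finite graph. If each nonidentity element moves at least $2\log_k N+1$ blanks, where $N$ is the number of partial permutations that $\Gamma$ induces on $W$, then every precoloring with $k$ colors extends. The sizes of $\Gamma$ and $X$ play no role. If no nonidentity element fixes more than $f$ blanks, then $100(f+1)$ blanks suffice, which is optimal up to the constant. Both results hold for arbitrary groups when the precoloring is tame. In particular, $100(d+1)$ blanks in general position suffice on the $d$-sphere whenever both color classes are $F_\sigma$. Finally, a group has no nonabelian free subgroup if and only if its regular action has finite distinguishing extension number, and if and only if, in all of its actions, $2|W|+1$ colors suffice for every finite fixing set $W$.

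{\bf Keywords:} Distinguishing Coloring, Precoloring Extension, Motion Lemma, Amenable Group.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group acting on a set $X$. A \emph{symmetry} of a coloring of $X$ is a nonidentity element of $\Gamma$ that preserves it, and a coloring without symmetries is \emph{distinguishing}. The least number of colors in such a coloring is the \emph{distinguishing number} of the action. Albertson and Collins \cite{AC} defined this parameter for automorphism groups of graphs, and Tymoczko \cite{T} defined it for general actions.

The basic tool for bounding it is the Motion Lemma of Russell and Sundaram \cite{RS}: if $\Gamma$ is finite and every nonidentity element moves more than $2\log_k|\Gamma|$ points, then there is a distinguishing $k$-coloring. Infinite analogues have been studied at length (see \cite{ISTW}), leading to Babai's proof of Tucker's Infinite Motion Conjecture \cite{B}. Recently Lei, Wang and Zhao \cite{LWZ} showed that for finite groups the $k$ colors can always be replaced by arbitrary lists of size $k$. In all of these results we may choose the color of every point. Here we consider what remains when almost all of that freedom is taken away.

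\begin{center}
When can the symmetries of an arbitrary coloring be destroyed\\ by recoloring a few prescribed points?
\end{center}

\subsection{Breaking Symmetry with Few Blanks}

Ferrara, Gethner, Hartke, Stolee and Wenger \cite{FGHSW} raised this question in order to compare actions that have the same distinguishing number. A \emph{precoloring} is a coloring of $X\setminus W$, and the points of $W$ are its \emph{blanks}. A set is a \emph{fixing set} if its pointwise stabilizer is trivial. The \emph{distinguishing extension number} $\extD(X,\Gamma;k)$ is the least $m$ such that every precoloring with $k$ colors, whose blanks form a fixing set of size at least $m$, extends to a distinguishing $k$-coloring.

With two colors, it is proved in \cite{FGHSW} that this number is $4$ for the real line and at most $16$ for the circle and for cycles. Finite values were conjectured there for $\R^2$, $\Sph^2$ and $\R^3$. Lombardi \cite{L} found the exact values for the circle and for cycles, and proved finiteness for two proper subgroups of the isometry group of the plane. He also showed that the number is infinite for $\Sph^2$ and $\R^3$. Indeed, using free groups of rotations, he constructed a non-extendible precoloring for every finite set of blanks on $\Sph^2$.

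The positive results in \cite{FGHSW,L} rely on the particular relations among translations, rotations and reflections. For a general finite action, the proof of the Motion Lemma gives a bound, but it requires at least $2\log_k|\Gamma|$ blanks, which is unbounded even for cycles. We know of no earlier general bound that is independent of $|\Gamma|$. We prove such a bound for all amenable groups. We also show that Lombardi's phenomenon on the sphere needs both a nonamenable group and an irregular precoloring.

Section~\ref{sec:prelim} contains the definitions, two lower bounds and the main theorems. Section~\ref{sec:overview} explains the method. The central inequality is established in Section~\ref{sec:blanks}, and the theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:future} lists open problems.

\section{Preliminaries and Statement of Main Results}\label{sec:prelim}

The colors are $0,\dots,k-1$, where $k\ge2$. When $k=2$ we also call them blue and red. The group acts on functions on $X$ by $(\gamma v)(x)=v(\gamma^{-1}x)$. Throughout, $W$ is a finite set of $m\ge1$ blanks and $c$ is a precoloring of $X\setminus W$. We write $Q$ for the set of the $k^m$ extensions of $c$, and $p(c)$ for the proportion of them that are not distinguishing.

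The \emph{fixity} of an action is the largest number of points fixed by a nonidentity element, and an action of fixity $0$ is \emph{free}. We begin with two obstructions to extension.

\begin{proposition}\label{prop:fixity}
For every $f\ge1$ there is a finite action with distinguishing number $2$ and fixity $f$ such that $\extD(X,\Gamma;2)\ge f+3$.
\end{proposition}

\begin{proof}
Let the symmetric group $S_{f+2}$ act on the disjoint union of its natural orbit $W$ and a regular orbit. Coloring one point of the regular orbit red and everything else blue distinguishes the action. The set $W$ is a fixing set, but if the regular orbit is precolored blue, then every extension is preserved by a transposition.
\end{proof}

The second obstruction is Lombardi's construction \cite{L}, stated for free actions.

\begin{proposition}\label{prop:free}
Suppose that $\Gamma$ has a nonabelian free subgroup and acts freely on $X\neq\varnothing$. For all $m\ge1$ and $k\ge2$, some precoloring with $m$ blanks has no distinguishing extension.
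\end{proposition}

\begin{proof}
The group $\Gamma$ contains a free group of infinite rank. Let $F$ be generated by $k^m$ of its free generators $s_a$, indexed by $a\in\{0,\dots,k-1\}^m$. Since $F$ has infinite index, we can choose blanks $w_1,\dots,w_m$ in distinct $F$-orbits. If $u$ is a nonempty reduced word whose rightmost letter is $s_a^{\pm1}$, give $uw_i$ the color $a_i$. Give all other $F$-orbits the color $0$. Left multiplication by $s_a$ keeps the rightmost letter of every reduced word other than $1$ and $s_a^{-1}$. Hence $s_a$ preserves the extension that gives each $w_i$ the color $a_i$.
\end{proof}

Either of two hypotheses will exclude this construction. A group is \emph{amenable} if for each finite subset $S$ and each $\varepsilon>0$ it has a finite subset $F\ne\varnothing$ with $|F\cap Fs^{-1}|\ge(1-\varepsilon)|F|$ for all $s\in S$. Finite groups, solvable groups and subgroups of amenable groups are amenable. Next, let $\Gamma_c$ be the subgroup generated by the symmetries of all extensions of $c$. We call $c$ \emph{tame} if every $\Gamma_c$-orbit that meets $W$ is monochromatic apart from finitely many points. For example, a red-blue precoloring with finitely many red points is tame for any action.

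The \emph{motion} $\mu(W)$ is the least number of blanks moved by a nonidentity element of $\Gamma$. For $\gamma\in\Gamma$ let
\[
W_\gamma=\{w\in W:\gamma w\in W\}.
\]
The restriction of $\gamma$ to $W_\gamma$ is a partial permutation of $W$, possibly empty, which we call the \emph{trace} of $\gamma$. Let $N(W)$ be the number of distinct traces. It is finite even when $\Gamma$ is infinite. Our first theorem replaces $|\Gamma|$ by $N(W)$ in the Motion Lemma and keeps the constant $2$.

\begin{theorem}[Local Motion Lemma]\label{thm:motion}
Suppose that $\Gamma$ is amenable or that $c$ is tame, and let $x=N(W)\,k^{-\mu(W)/2}$. Then $p(c)\le x+x^2/2$. In particular, $c$ has a distinguishing extension whenever
\[
\mu(W)\ge 2\log_kN(W)+1 .
\]
\end{theorem}

As an illustration, let $GL_d(q)$ act on $\mathbb F_q^d$. The trace of $\gamma$ is determined by the pairs $(w,\gamma w)$ with $w$ in a maximal independent subset of $W_\gamma$, so $N(W)\le m^{2d}+1$. Thus every red-blue precoloring extends if each hyperplane misses at least $4d\log_2m+3$ blanks, however large $q$ is.

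The second theorem shows that, for amenable groups, Proposition~\ref{prop:fixity} gives the worst case up to a constant factor.

\begin{theorem}\label{thm:fixity}
Suppose that $\Gamma$ is amenable or that $c$ is tame. If no nonidentity element fixes more than $f$ blanks and $m\ge100(f+1)$, then $p(c)\le2^{-m/100}$. Consequently, every action of an amenable group with fixity at most $f$ satisfies
\[
\extD(X,\Gamma;k)\le100(f+1)\qquad\text{for all }k\ge2 .
\]
\end{theorem}

The line, the circle and the cycles have fixity at most $2$, so this recovers the finiteness results of \cite{FGHSW}, with a larger constant. It applies equally to every finite graph. It also gives the bound $300$ for $PGL_2(q)$ on the projective line, for all $q$. In contrast, $SO(3)$ acts on $\Sph^2$ with the same fixity $2$, and its extension number is infinite.

On spheres, a mild regularity assumption restores finiteness in every dimension. A subset of $\R^d$ is in \emph{general position} if no $d+1$ of its points lie on an affine hyperplane. For $\Sph^d\subset\R^{d+1}$ we use hyperplanes through the origin instead. Recall that an $F_\sigma$ set is a countable union of closed sets.

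\begin{theorem}\label{thm:sphere}
Let $X$ be $\Sph^d$ or $\R^d$, with its full isometry group. Let $c$ be a red-blue precoloring in which both color classes are $F_\sigma$ and the red class is bounded. Then $c$ is tame. If the blanks are in general position and $m\ge100(d+1)$, then $c$ has a distinguishing extension.
\end{theorem}

This covers closed, open and semialgebraic red classes. At least $d+1$ blanks are necessary, and it is not enough for one class to be $F_\sigma$. Indeed, take one of Lombardi's precolorings of $\Sph^2$ and choose a symmetry of each extension. Recolor blue every point outside the orbits of the blanks under the group that these symmetries generate. The result is still non-extendible, and its red class is countable.

For free actions, and for arbitrary actions with enough colors, we can say exactly which groups allow extension.

\begin{theorem}\label{thm:dichotomy}
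The following are equivalent for any group $\Gamma$.
\begin{enumerate}
\item[(a)] $\Gamma$ has no nonabelian free subgroup.
\item[(b)] $\extD(X,\Gamma;2)\le16$ for every free action of $\Gamma$.
\item[(c)] $\extD(\Gamma,\Gamma;2)$ is finite for the action of $\Gamma$ on itself by left multiplication.
\item[(d)] In every action of $\Gamma$, if $W$ is a finite fixing set and $k\ge2|W|+1$, then every precoloring of $X\setminus W$ has a distinguishing extension.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:torsion}
Let $\Gamma$ be a finite group, or more generally a torsion group, and let $W$ be a finite fixing set. Every precoloring of $X\setminus W$ has a distinguishing extension if $k\ge|W|+1$, or if the blanks lie in distinct orbits.
\end{theorem}

The natural action of $S_{m+1}$ shows that the bound $|W|+1$ is sharp. Note that the precoloring may already use all $k$ colors, so the blanks cannot simply be given new ones.

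\section{Overview of the Proof Technique}\label{sec:overview}

The proof of the Motion Lemma bounds the probability that a given element preserves a random coloring, and sums over the group. This cannot prove Theorem~\ref{thm:motion}. In Proposition~\ref{prop:free}, each extension has its own symmetry, and all of these symmetries have empty trace. We must rule out such elements without counting them.

Suppose for the moment that $\Gamma$ and $X$ are finite and $k=2$. Then $Q$ is a subcube of $\{0,1\}^X$ whose set of free coordinates is $W$. Let $V$ be the union of the subcubes $\gamma Q$. If every extension has a symmetry, then these subcubes cover each point of $V$ at least twice, so
\[
|V|\le 2^{m-1}|\Gamma| .
\]
The reverse Sauer inequality of Bollob\'as and Radcliffe \cite{BR} gives a bound in the other direction: $|V|$ is at least the number of sets that occur as the free coordinates of a subcube contained in $V$. All sets $\gamma J$ with $J\subseteq W$ occur. If more than half of the sets $J$ are mapped into $W$ by the identity alone, then $|V|>2^{m-1}|\Gamma|$, a contradiction. This condition does not mention the precoloring.

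Two difficulties remain. First, $W$ may overlap heavily with some of its translates. We put the elements responsible into a finite set $\Sigma$, handle them by the union bound, and run the argument above on a random family of translates in which no two differ by an element of $\Sigma$. Second, $\Gamma$ may be infinite. For amenable groups we count inside an almost invariant finite set. For tame precolorings we replace cardinality by an average dimension. To treat the two cases together we use a linear algebra form of the reverse Sauer inequality. See Moran and Rashtchian \cite{MR} for an algebraic proof of that inequality and for its history.

The results on many colors need a different argument. In \cite{FGHSW}, the two colors of a single blank give two reflections, whose product is then studied. We show that when the blank has trivial stabilizer, the stabilizers of its different colorings always generate a free product. This allows us to trade the blanks for colorings one at a time.

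\section{The Translates of the Blanks}\label{sec:blanks}

Actions in this section need not be faithful. We first record the usual estimate for a single element.

\begin{lemma}\label{lem:one}
An element $\gamma$ that moves $t$ blanks preserves a proportion at most $k^{-t/2}$ of the extensions.
\end{lemma}

\begin{proof}
A preserved extension is constant on each $\langle\gamma\rangle$-orbit. If the orbit of a moved blank leaves $W$, then $c$ dictates its color. The other moved blanks form at most $t/2$ orbits. So at most $k^{t/2}$ of the $k^t$ colorings of the moved blanks can occur.
\end{proof}

An \emph{exponent} is a function $a:X\to\{0,\dots,k-1\}$ whose support $\supp a=\{x:a(x)\ne0\}$ is finite. We put $|a|=\sum_xa(x)$.

Fix a finite set $\Sigma\subseteq\Gamma$ with $1\in\Sigma=\Sigma^{-1}$. Let $\cA$ be the set of exponents $a$ supported in $W$ such that every element mapping $\supp a$ into $W$ belongs to $\Sigma$. Define
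\[
\delta(\Sigma)=1-|\cA|/k^m .
\]
Equivalently, let $J$ contain each blank independently with probability $1-1/k$. Then $\delta(\Sigma)$ is the probability that $J\subseteq W_\gamma$ for some $\gamma\notin\Sigma$. A set $\Omega\subseteq\Gamma$ is \emph{separated} if $g^{-1}h\notin\Sigma$ for all distinct $g,h\in\Omega$.

For an exponent $b$, a coloring $u$ of $X$, an exponent $a\in\cA$ and an extension $v\in Q$, let
\[
\varphi_b(u)=\prod_{x\in X}\binom{u(x)}{b(x)},\qquad
\xi_a(v)=\prod_{w\in W}(-1)^{a(w)-v(w)}\binom{a(w)}{v(w)} .
\]
Note that $\varphi_{\gamma b}(\gamma u)=\varphi_b(u)$. Given $\Omega\subseteq\Gamma$, define a matrix $M$ with rows indexed by $\Omega\times\cA$ and columns by $\Omega\times Q$, and a matrix $\Xi$ with rows indexed by $\Omega\times Q$ and columns by $\Omega\times\cA$, as follows:
\[
M\big((h,b),(g,v)\big)=\varphi_{hb}(gv),\qquad
\Xi\big((h,v),(g,a)\big)=\begin{cases}\xi_a(v)&\text{if }h=g,\\0&\text{otherwise.}\end{cases}
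\]
The column of $M$ indexed by $(g,v)$ depends only on the coloring $gv$. Symmetries of extensions therefore produce repeated columns. The next lemma shows that $M$ nevertheless has full row rank.

\begin{lemma}\label{lem:triangular}
If $\Omega$ is separated, then $M\Xi=I+L$, where $L\big((h,b),(g,a)\big)=0$ unless $|b|>|a|$. In particular, $L^{km}=0$.
\end{lemma}

\begin{proof}
Put $b'=g^{-1}hb$. The entry of $M\Xi$ in row $(h,b)$ and column $(g,a)$ is
\begin{equation}\label{eq:entry}
\sum_{v\in Q}\varphi_{b'}(v)\xi_a(v)=
\prod_{x\notin W}\binom{c(x)}{b'(x)}\ \prod_{w\in W}\ \sum_{j=0}^{k-1}(-1)^{a(w)-j}\binom{a(w)}{j}\binom{j}{b'(w)} .
\end{equation}
By binomial inversion, the inner sum is $1$ if $b'(w)=a(w)$ and is $0$ otherwise. Hence the diagonal entries equal $1$, and at any nonzero entry $b'$ agrees with $a$ on $W$.

Consider a nonzero entry. If $b'$ does not vanish outside $W$, then $|b|=|b'|>|a|$. Otherwise $b'=a$, so $g^{-1}h$ maps $\supp b$ into $W$. Since $b\in\cA$, we get $g^{-1}h\in\Sigma$. Thus $g=h$ and $a=b$, and the entry is diagonal. The last assertion holds because $0\le|a|<km$ for $a\in\cA$.
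\end{proof}

We choose $\Omega$ by the standard method of local minima.

\begin{lemma}\label{lem:random}
Let $\Gamma$ be countable and let $q=1/|\Sigma|$. There is a random separated set $\Omega$, whose distribution is invariant under left multiplication, such that for all $g\in\Gamma$ and $s\notin\Sigma$,
\[
\Pr(g\in\Omega)=q\qquad\text{and}\qquad\Pr(g,gs\in\Omega)\ge q^2 .
\]
\end{lemma}

\begin{proof}
Call the elements $g\sigma$ with $\sigma\in\Sigma\setminus\{1\}$ the neighbors of $g$. This defines a left-invariant graph of degree $n-1$, where $n=|\Sigma|$. Give its vertices independent uniform labels in $[0,1]$, and let $\Omega$ consist of the vertices whose label is smaller than the labels of all their neighbors. Then $\Omega$ is separated and $\Pr(g\in\Omega)=1/n$.

The vertices $g$ and $gs$ are distinct and nonadjacent. Condition on their labels $t$ and $t'$. A common neighbor exceeds both labels with probability $1-\max\{t,t'\}\ge(1-t)(1-t')$. So both vertices lie in $\Omega$ with conditional probability at least $(1-t)^{n-1}(1-t')^{n-1}$. Integrating gives $1/n^2$.
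\end{proof}

We can now prove the central inequality. Its second case is an instance of the rank--nullity theorem for von Neumann dimension (see \cite{Lu}). We prove what we need directly, using the mass-transport argument of \cite{BLPS}.

\begin{lemma}\label{lem:local}
Suppose that $\Gamma$ is amenable or that $c$ is tame. The proportion of extensions that are preserved by some element outside $\Sigma$ is at most $2|\Sigma|\,\delta(\Sigma)$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the set of these extensions. For each $v\in Q_0$ choose $s_v\notin\Sigma$ with $s_vv=v$, and let $\Lambda\le\Gamma_c$ be the group generated by the $s_v$. Replace $\Gamma$, $\Sigma$ and $X$ by $\Lambda$, $\Sigma\cap\Lambda$ and $\Lambda W$. Neither $|\Sigma|$ nor $\delta(\Sigma)$ increases, and $s_v$ still preserves $v$. The group is now countable. Moreover, either it is amenable, or $X$ consists of finitely many orbits, each monochromatic apart from finitely many points.

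Take $q$ and $\Omega$ from Lemma~\ref{lem:random}. It suffices to prove
\begin{equation}\label{eq:goal}
q|\cA|\le qk^m-\tfrac12q^2|Q_0| ,
\end{equation}
since this rearranges to $|Q_0|/k^m\le2\delta(\Sigma)/q$.

\medskip\noindent\emph{Case 1: the group is amenable.}
Let $F$ be a finite nonempty set with $|F\cap Fs_v^{-1}|\ge(1-\varepsilon)|F|$ for all $v\in Q_0$. Form the matrix $M$ for the finite separated set $\Omega_F=\Omega\cap F$. By Lemma~\ref{lem:triangular}, its rank is $|\Omega_F||\cA|$.

Let $Z$ be the number of pairs $(g,v)$ with $v\in Q_0$ and $g,gs_v\in\Omega_F$. For each such pair, the columns indexed by $(g,v)$ and $(gs_v,v)$ are equal, and $gs_v\neq g$. Thus at least $Z$ columns belong to classes of two or more equal columns. Since the rank is at most the number of distinct columns,
\[
|\Omega_F||\cA|\le|\Omega_F|k^m-Z/2 .
\]
Now $\E|\Omega_F|=q|F|$ and $\E Z\ge(1-\varepsilon)q^2|F||Q_0|$. Take expectations, divide by $|F|$ and let $\varepsilon\to0$. This gives \eqref{eq:goal}.

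\medskip\noindent\emph{Case 2: each orbit is monochromatic apart from finitely many points.}
Permuting the colors separately on each orbit commutes with the action on colorings. We may therefore assume that all extensions vanish outside one finite set $B$.

Form $M$ and $\Xi$ for the whole of $\Omega$. If two elements $\gamma,\gamma'$ agree on the support of some $b\in\cA$, then $\gamma^{-1}\gamma'\in\Sigma$. So the set $E$ of elements that map the support of some $b\in\cA$ into $B$ is finite. The entry of $M$ in row $(h,b)$ and column $(g,v)$ is $\varphi_{g^{-1}hb}(v)$, which vanishes unless $g^{-1}h\in E$. Hence the entries of $M$ are bounded, as is the number of nonzero entries in each row and column. It follows that $M$ is a bounded operator from $\ell^2(\Omega\times Q)$ to $\ell^2(\Omega\times\cA)$. The block diagonal matrix $\Xi$ is bounded as well. By Lemma~\ref{lem:triangular},
\[
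R=\Xi\sum_{j<km}(-L)^j
\]
is a bounded right inverse of $M$. All of these norm bounds are independent of $\Omega$.

From $R^*M^*=I$ we get $\|y\|\le\|R\|\,\|M^*y\|$ for all $y$. So the spectrum of $MM^*$ lies in an interval $[\alpha,\beta]$, with $\alpha>0$, that does not depend on $\Omega$. Put
\[
U=(MM^*)^{-1/2}M .
\]
Then $UU^*=I$. Thus every row of $U$ has norm $1$, and $\|U\|\le1$, so every column has norm at most $1$. Equal columns of $M$ give equal columns of $U$. If a vector $y$ occurs as two different columns of $U$, then applying $U$ to the sum of the two basis vectors gives $4\|y\|^2\le2$. Consequently, if $v\in Q_0$ and $1,s_v\in\Omega$, then column $(1,v)$ has squared norm at most $1/2$.

For $h,g\in\Omega$ let
\[
T_\Omega(h,g)=\sum_{b\in\cA}\sum_{v\in Q}U\big((h,b),(g,v)\big)^2 ,
\]
and let $T_\Omega(h,g)=0$ for all other pairs. Approximating $t^{-1/2}$ uniformly on $[\alpha,\beta]$ by polynomials shows that $T_\Omega(h,g)$ is a measurable function of $\Omega$. The construction gives $T_{\gamma\Omega}(\gamma h,\gamma g)=T_\Omega(h,g)$. Since the distribution of $\Omega$ is invariant, $\E T_\Omega(1,g)=\E T_\Omega(g^{-1},1)$. Summing over $g$, and using the row norms on the left and the column norms on the right, we obtain
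\[
q|\cA|=\E\sum_gT_\Omega(1,g)=\E\sum_hT_\Omega(h,1)\le qk^m-\frac12\sum_{v\in Q_0}\Pr(1,s_v\in\Omega).
\]
Lemma~\ref{lem:random} now gives \eqref{eq:goal}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

Suppose that $\Gamma$ is amenable or that $c$ is tame. Lemmas~\ref{lem:one} and~\ref{lem:local} show that every finite $\Sigma$ with $1\in\Sigma=\Sigma^{-1}$ satisfies
\begin{equation}\label{eq:master}
p(c)\le(|\Sigma|-1)\,k^{-\mu(W)/2}+2|\Sigma|\,\delta(\Sigma).
\end{equation}
The first two theorems come from two choices of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:motion}]
If $\mu(W)=0$, then $x\ge1$ and there is nothing to prove. So assume that $W$ is a fixing set. Let $\Sigma$ consist of the elements $\gamma$ for which $W_\gamma$ is a fixing set. Then $1\in\Sigma$, and $\Sigma=\Sigma^{-1}$ because $W_{\gamma^{-1}}=\gamma W_\gamma$. An element of $\Sigma$ is determined by its trace. Hence $N(W)=n+n'$, where $n=|\Sigma|$ and $n'$ is the number of traces of elements outside $\Sigma$.

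If $\gamma\notin\Sigma$, then some nonidentity element fixes $W_\gamma$ pointwise, so $|W\setminus W_\gamma|\ge\mu(W)$. The random set $J$ therefore lies in $W_\gamma$ with probability at most $k^{-\mu(W)}$. There are at most $n'$ such sets $W_\gamma$, so $\delta(\Sigma)\le n'k^{-\mu(W)}$. By \eqref{eq:master} and the inequality $4nn'\le(n+n')^2$,
\[
p(c)\le nk^{-\mu(W)/2}+2nn'k^{-\mu(W)}\le x+x^2/2 .
\]
If $\mu(W)\ge2\log_kN(W)+1$, then $x\le2^{-1/2}$, and so $p(c)\le2^{-1/2}+1/4<1$.
\end{proof}

For the next proof we use a theorem of Kempe, Pyber and Shalev \cite[Theorem A(2)]{KPS}: \emph{if every nonidentity element of a group $H\le S_s$ moves at least $\log_2s$ points, then $|H|\le2^{10s}$.} With the trivial bound $s!$ in its place, the same proof works for $O(f\log f)$ blanks.

\begin{proof}[Proof of Theorem~\ref{thm:fixity}]
Let $s=2f+1$, so that $s<m/50$, and let $\Sigma=\{\gamma:|W_\gamma|\ge s\}$. Again $1\in\Sigma=\Sigma^{-1}$. The binary entropy of $1/50$ is less than $0.1415$, so
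\[
\sum_{j\le s}\binom mj\le2^{0.1415m}.
\]

Each element of $\Sigma$ maps some $s$-subset $F$ of $W$ onto an $s$-subset $F'$ of $W$. For given $F$ and $F'$, the elements that do so lie in one coset of the setwise stabilizer of $F$. Every nonidentity element of this stabilizer moves at least $f+1\ge\log_2s$ points of $F$. The stabilizer therefore acts faithfully on $F$ and has order at most $2^{10s}$. Hence
\[
|\Sigma|\le\binom ms^22^{10s}\le2^{0.483m}.
\]

If $J\subseteq W_\gamma$ with $\gamma\notin\Sigma$, then $|J|<s$. Since $J$ contains each blank with probability at least $1/2$, we have $\delta(\Sigma)\le2^{-0.858m}$. Also $\mu(W)\ge m-f\ge0.99m$. As $m\ge100$, inequality \eqref{eq:master} gives
\[
p(c)\le2^{-0.012m}+2^{1-0.375m}\le2^{-m/100}.
\]
For the bound on $\extD$, first color all but $100(f+1)$ of the blanks arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
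Color $X$ by a fixed extension $v$. Its color classes are again $F_\sigma$, and its red class is bounded. If $\gamma$ is a symmetry of any extension, then $\gamma v$ and $v$ differ at only finitely many points. The same then holds for every $\gamma\in\Gamma_c$.

Let $Y$ be the closure of the $\Gamma_c$-orbit of a blank $w$. If $\gamma_nw\to y$, then $\gamma_n^{-1}y\to w$, because the $\gamma_n$ are isometries. So every $\Gamma_c$-orbit in $Y$ is dense in $Y$. The complete space $Y$ is a countable union of closed monochromatic sets. By the Baire category theorem it has a nonempty, bounded, relatively open subset $O$ that is monochromatic. The $\Gamma_c$-translates of $O$ cover $Y$, and each has the color of $O$ apart from finitely many points. Hence so does every compact subset of $Y$.

If $Y$ is bounded, this applies to $Y$ itself. Suppose that $Y$ is unbounded, and let $K$ be the closure of the set of red points of $Y$, which is compact. If $O$ is blue, then $K$ has only finitely many red points. If $O$ is red, then some translate of $O$ is far enough away to be entirely blue, so $O$ is finite. Then $K$, being covered by finitely many translates of $O$, is finite too. In every case $Y$ is monochromatic apart from finitely many points, so $c$ is tame.

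The fixed points of a nonidentity isometry lie on a hyperplane. If the blanks are in general position, then Theorem~\ref{thm:fixity} applies with $f=d$.
\end{proof}

We turn to the argument for many colors, starting with a single blank.

\begin{lemma}\label{lem:freeproduct}
Let a group $K$ act on a set $Y$, and let $w\in Y$ have trivial stabilizer. Let $u_1,\dots,u_t$ be distinct colorings of $Y$ that agree outside $w$, and let $H_i$ be the stabilizer of $u_i$. Then the subgroups $H_i$ generate the free product $H_1*\dots*H_t$.
\end{lemma}

\begin{proof}
Otherwise take a shortest relation $h_1h_2\cdots h_n=1$ in which $h_j\in H_{i_j}\setminus\{1\}$ and $i_j\ne i_{j+1}$. Then $n\ge2$. Put $g_j=h_1\cdots h_j$. By minimality, $g_0=1,g_1,\dots,g_{n-1}$ are distinct. Hence so are the points $w,g_1w,\dots,g_{n-1}w$.

Let $z_j=g_ju_{i_j}=g_{j-1}u_{i_j}$ for $1\le j\le n$. For $j<n$, the colorings $z_j=g_ju_{i_j}$ and $z_{j+1}=g_ju_{i_{j+1}}$ differ exactly at $g_jw$. Therefore $z_1$ and $z_n$ differ at $g_1w\ne w$. But $z_1=u_{i_1}$ and $z_n=u_{i_n}$ agree outside $w$, a contradiction.
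\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that $\Gamma$ is a torsion group and $t=2$, or that $\Gamma$ has no nonabelian free subgroup and $t=3$. Let $\Gamma$ act on sets $X_1,\dots,X_m$, and suppose that the points $w_i\in X_i$ have trivial common stabilizer. For each $i$, let $\cC_i$ be a set of $t$ colorings of $X_i$ that agree outside $w_i$. Then there are colorings $u_i\in\cC_i$ with trivial common stabilizer.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $K$ be the common stabilizer of $w_2,\dots,w_m$, so that $w_1$ has trivial stabilizer in $K$. A free product of two nontrivial groups has an element of infinite order, and a free product of three nontrivial groups has a nonabelian free subgroup. By Lemma~\ref{lem:freeproduct}, some $u_1\in\cC_1$ has trivial stabilizer in $K$.

Let $H$ be the stabilizer of $u_1$ in $\Gamma$. Then $H\cap K=1$, which says that $w_2,\dots,w_m$ have trivial common stabilizer in $H$. Apply the induction hypothesis to $H$.
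\end{proof}

\begin{lemma}\label{lem:many}
Let $\Gamma$ and $t$ be as in Lemma~\ref{lem:exchange}. If $W$ is a fixing set and $k\ge(t-1)m+1$, then every precoloring has a distinguishing extension.
\end{lemma}

\begin{proof}
Write $W=\{w_1,\dots,w_m\}$ and choose disjoint sets $P_1,\dots,P_m$, each consisting of $t-1$ nonzero colors. Consider the extensions $v$ with $v(w_i)\in P_i\cup\{0\}$ for all $i$. Obtain $v^{(i)}$ from $v$ by replacing every color outside $P_i$ with $0$. The coloring $v^{(i)}$ depends only on the choice of $v(w_i)$, and its $t$ possible values agree outside $w_i$. By Lemma~\ref{lem:exchange}, with every $X_i$ equal to $X$, we can choose $v$ so that $v^{(1)},\dots,v^{(m)}$ have trivial common stabilizer. An element that preserves $v$ preserves each $v^{(i)}$, so $v$ is distinguishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Lemma~\ref{lem:many} shows that (a) implies (d), and clearly (b) implies (c). By Proposition~\ref{prop:free}, each of (c) and (d) implies (a). It remains to deduce (b) from (a).

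Suppose that the action is free and that some red-blue precoloring $c$ with exactly $16$ blanks has no distinguishing extension. Choose a symmetry of each extension, and replace $\Gamma$ by the finitely generated subgroup that these symmetries generate. We still have $p(c)=1$, and now $\Gamma_c=\Gamma$.

A finitely generated group has at most two ends or infinitely many. With infinitely many ends it has a nonabelian free subgroup, as a consequence of Stallings' theorem \cite{S}. This is excluded by (a). With two ends it is virtually cyclic, and hence amenable. Suppose that $\Gamma$ has at most one end, and fix an extension $v$ and a blank $w$. Each generator changes $v$ at only finitely many points. Since the action is free, the set $\{\gamma:v(\gamma w)\text{ is red}\}$ has finite edge boundary in the left Cayley graph of $\Gamma$. It is therefore finite or cofinite, so $c$ is tame.

Thus \eqref{eq:master} applies. Take $\Sigma=\{\gamma:W_\gamma\ne\varnothing\}$. Freeness gives $|\Sigma|\le16\cdot15+1$ and $\mu(W)=16$, and we have $\delta(\Sigma)\le2^{-16}$. Hence
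\[
p(c)\le240\cdot2^{-8}+482\cdot2^{-16}<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The first assertion is Lemma~\ref{lem:many} with $t=2$. If the blanks $w_i$ lie in distinct orbits, apply Lemma~\ref{lem:exchange} with $X_i=\Gamma w_i$, taking $\cC_i$ to consist of two ways of completing $c$ on $X_i$.
\end{proof}

\section{Future Work}\label{sec:future}

Our bounds for two colors do not give exact values of $\extD$, and we have not tried to optimize the constants $100$ and $16$. For random extensions, the constant in Theorem~\ref{thm:fixity} cannot be less than $2$. To see this, let $GL_{f+1}(q)$ act on $\mathbb F_q^{f+1}$ with $q$ large. Take $2f+1$ blanks of which any $f+1$ are independent, and precolor everything else blue. Every extension with at most $f$ red blanks has a symmetry, so $p(c)\ge1/2$.

\begin{problem}
For fixed $\varepsilon>0$ and amenable $\Gamma$, does $m\ge(2+\varepsilon)f$ imply that $p(c)\to0$ as $m\to\infty$?
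\end{problem}

Theorem~\ref{thm:fixity} holds for all precolorings when the group is amenable, and it can fail when there is a nonabelian free subgroup. For the groups in between, Theorem~\ref{thm:dichotomy} settles the question with two colors only for free actions.

\begin{problem}
Is $\extD(X,\Gamma;2)$ finite whenever the action has finite fixity and $\Gamma$ has no nonabelian free subgroup?
\end{problem}

Finally, our results suggest that for finite groups no precoloring is harder to extend than a monochromatic one.

\begin{conjecture}
Let $\Gamma$ be finite. Every red-blue precoloring of $X\setminus W$ has a distinguishing extension if and only if some subset of $W$ has trivial setwise stabilizer.
\end{conjecture}

Necessity follows by precoloring everything blue. Theorem~\ref{thm:torsion} proves sufficiency when the blanks lie in distinct orbits. Sufficiency also holds for groups of prime power order. Indeed, we may assume that $W$ itself has trivial setwise stabilizer. If $a$ is its indicator function, then the computation in \eqref{eq:entry} gives
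\[
\sum_{v\in Q}\xi_a(v)\sum_{\gamma\in\Gamma}\varphi_{\gamma a}(v)=1 .
\]
The inner sum is divisible by the order of the stabilizer of $v$, so these orders have no common prime factor. We have not been able to prove the conjecture in general.

\end{document}
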